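\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\hmu}{\widehat\mu_n}
\newcommand{\hnu}{\widehat\nu_n}

\title[Gromov--Wasserstein sample complexity by Gaussian comparison]{Sample Complexity for the 2-Gromov--Wasserstein Distance by Gaussian Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the convergence rate found by Leung, Okada and Wong for the plug-in estimator of the squared $2$-Gromov--Wasserstein distance. If $\mu$ and $\nu$ live on compact sets of diameter at most $R$ in $\R^{d_x}$ and $\R^{d_y}$, and $d=d_x\wedge d_y$, then
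\[
\E\bigl|D_2^2(\hmu,\hnu)-D_2^2(\mu,\nu)\bigr|\le C_dR^2\,n^{-2/(d\vee4)}(\log n)^{\mathbf 1_{\{d=4\}}},
\]
and the power of $n$ cannot be improved. Unlike in the earlier bounds, the constant does not depend on the larger dimension. The proof changes the two couplings in the bilinear form of the problem one at a time, which leads to transport problems whose potentials are already convex. The Sudakov--Fernique inequality then separates the potentials from the costs, and the costs are controlled by a second-moment computation, with no estimate of their metric entropy.
\end{abstract}
\maketitle

\section{Introduction}
M\'emoli's Gromov--Wasserstein (GW) distance~\cite{Mem} measures how well two probability measures can be matched without distorting distances. For compactly supported $\mu$ on $\R^{d_x}$ and $\nu$ on $\R^{d_y}$, the distance of order two is given by
\[
D_2^2(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\iint\bigl(\|x-x'\|-\|y-y'\|\bigr)^2\,d\gamma(x,y)\,d\gamma(x',y'),
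\]
where $\Pi(\mu,\nu)$ is the set of couplings. We are concerned with the error made when $\mu$ and $\nu$ are replaced by empirical measures.

For classical optimal transport (OT), the standard approach to this question goes back to Dudley~\cite{Dud}: Kantorovich duality bounds the error by an empirical process indexed by potentials. For quadratic and other smooth costs, the potentials are convex after a simple transformation, and the entropy of convex functions gives the rate $n^{-2/d}$ in high dimension~\cite{CRLVP,MNW}. Hundrieser, Staudt and Munk~\cite{HSM} showed that only the smaller of the two dimensions matters, because the $c$-transform is a contraction in the sup norm. Zhang et al.~\cite{ZGMS} carried these ideas over to the variant of GW that compares squared distances, by writing it as a finite-dimensional family of OT problems. Paliy~\cite{Pal} treated higher even exponents.

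For $D_2$ itself the relevant family of OT problems is infinite-dimensional, and Leung, Okada and Wong have given two proofs of the sharp rate. The first~\cite{LOW1} builds a variational formula from half-space features. It then estimates how the resulting costs vary with the marginals, recenters them to obtain concavity, and bounds their entropy by a theorem on convex hulls in Hilbert space. The second~\cite{LOW2} covers general exponents and Riemannian spaces. It replaces the variational formula by a local duality inequality, iterated along the segment from the true marginals to the empirical ones. It still corrects the costs, and it bounds their entropy by discretizing them and applying a theorem on convex hulls in $L^r$.

\subsection{Main result and proof overview}
We prove the main theorem of~\cite{LOW1} without a variational formula, an interpolation of the marginals, a correction of the costs, or a covering of the cost class. For $n\ge2$, put
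\[
\psi_d(n)=n^{-2/(d\vee4)}(\log n)^{\mathbf 1_{\{d=4\}}}.
\]

\begin{theorem}[Main result]\label{thm:main}
Let $d=d_x\wedge d_y$. There are constants $C_d,c_d>0$, depending on $d$ alone, with the following properties. If $\X\subset\R^{d_x}$ and $\Y\subset\R^{d_y}$ are compact sets of diameter at most $R$, then for all $\mu\in\cP(\X)$, $\nu\in\cP(\Y)$ and $n\ge2$,
\begin{equation}\label{eq:upper}
\E\bigl|D_2^2(\hmu,\hnu)-D_2^2(\mu,\nu)\bigr|\le C_dR^2\,\psi_d(n).
\end{equation}
Conversely, for all sufficiently large $n$,
\begin{equation}\label{eq:lower}
\sup_{\mu\in\cP(B^{d_x}),\ \nu\in\cP(B^{d_y})}\E\bigl|D_2^2(\hmu,\hnu)-D_2^2(\mu,\nu)\bigr|\ge c_d\,n^{-2/(d\vee4)}.
\end{equation}
\end{theorem}

Here $\hmu,\hnu$ are the empirical measures of two independent i.i.d.\ samples of size $n$, and $B^k$ is the closed unit ball of $\R^k$. The constants in~\cite{LOW1,LOW2} depend on both dimensions, so \eqref{eq:upper} is slightly stronger than the known bound.

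To outline the proof, take $d=d_x$ and $R=1$. The only part of the objective that depends on the coupling is $\int c_\gamma\,d\gamma$, where
\begin{equation}\label{eq:cost}
c_\gamma(x,y)=\int\|x-x'\|\,\|y-y'\|\,d\gamma(x',y').
\end{equation}
This cost is visibly convex and $1$-Lipschitz in $x$. Its potentials can therefore be taken in a fixed class $\F$ of convex Lipschitz functions, with transforms $f^\gamma(y)=\max_x\{c_\gamma(x,y)-f(x)\}$. The bilinear relaxation of the problem is tight, by Konno's argument~\cite{Kon} as applied to GW in~\cite{SVP,DLV}. We use this to show in a few lines that the error is at most a constant times
\[
n^{-1/2}+\underbrace{\E\sup_{f\in\F}\Bigl|\int f\,d(\hmu-\mu)\Bigr|}_{S_1}
+\underbrace{\E\sup_{f\in\F,\ \gamma\in\Gamma_\mu}\Bigl|\int f^\gamma\,d(\hnu-\nu)\Bigr|}_{S_2},
\]
where $\Gamma_\mu$ is the set of laws on $\X\times\Y$ with first marginal $\mu$. A reduction of this shape, with costs linearized at a coupling, was obtained in~\cite[Proposition~2.1]{LOW2} by interpolation.

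The term $S_1$ is classical, and the difficulty lies in the supremum over $\gamma$ in $S_2$. We compare the Gaussian version of $S_2$ with the sum of two independent processes, one indexed by $f$ and the other linear in $\gamma$. The first gives $\psi_d(n)$. Since the first marginal of $\gamma$ is fixed, the second is dominated by a single integral against $\mu$, and a variance computation gives $n^{-1/2}$. The use of Gaussian comparison to remove a Lipschitz function from a vector-valued class is borrowed from learning theory~\cite{BM,Mau}.

For \eqref{eq:lower} we use the same test measures as~\cite{LOW1}. There the high-dimensional case is deduced from the lower bound of~\cite{ZGMS}; we give a direct argument.

\subsection{Organization}
Section~\ref{sec:prelim} states the textbook results that we use. Section~\ref{sec:factor} writes the Euclidean distance as an inner product, Section~\ref{sec:duality} reduces the problem to empirical processes, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The appendices contain the proofs of five short lemmas.

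\subsection{Notation}
We write $\cP(S)$ for the Borel probability measures on $S$ and $\tau_\sharp\alpha$ for a pushforward. The samples are $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix. Constants hidden in $\lesssim$ depend on $d$ alone. Throughout,
\[
\F=\{f:B^d\to\R \text{ convex and $1$-Lipschitz, with } f(0)=0\},
\]
equipped with the sup norm on $B^d$. Note that $\|f\|_\infty\le1$ for $f\in\F$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Background on optimal transport}
We only need transport between finite sets $\X$ and $\Y$. For $c:\X\times\Y\to\R$, $\alpha\in\cP(\X)$ and $\beta\in\cP(\Y)$, linear programming duality gives
\begin{equation}\label{eq:LP}
\max_{\pi\in\Pi(\alpha,\beta)}\int c\,d\pi=\min\Bigl\{\int\varphi\,d\alpha+\int\chi\,d\beta:\ \varphi(x)+\chi(y)\ge c(x,y)\text{ on }\X\times\Y\Bigr\}.
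\end{equation}

\subsection{Entropy and Gaussian processes}
We use four standard facts.
\begin{enumerate}
\item[(F1)] \emph{Bronshtein's theorem} (\cite{Bro}; \cite[Corollary~2.7.10]{VW}). For $0<\varepsilon\le1$, the class $\F$ contains an $\varepsilon$-net whose cardinality has logarithm $\lesssim\varepsilon^{-d/2}$.
\item[(F2)] \emph{Symmetrization} (\cite[Lemma~2.3.1]{VW} and \cite[Section~4.2]{LT}). Let $\mathcal H$ be a bounded class of functions on a finite set, let $Z_1,\dots,Z_n$ be i.i.d.\ points of that set, and let $\xi_1,\dots,\xi_n$ be independent standard Gaussians, independent of the points. Then
\[
\E\sup_{h\in\mathcal H}\Bigl|\sum_{i}\bigl(h(Z_i)-\E h(Z_i)\bigr)\Bigr|\le\sqrt{2\pi}\,\E\sup_{h\in\mathcal H}\Bigl|\sum_i\xi_ih(Z_i)\Bigr|.
\]
\item[(F3)] \emph{Sudakov--Fernique inequality} (\cite[Theorem~7.2.11]{Ver}). Let $U,V$ be centered Gaussian processes with continuous paths on a compact metric space. If $\E(U_s-U_t)^2\le\E(V_s-V_t)^2$ for all $s,t$, then $\E\sup U\le\E\sup V$.
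\item[(F4)] \emph{Maximal inequality} (\cite[Lemma~2.2 and Section~2.5]{BLM}). The maximum of $N$ centered sub-Gaussian variables with variance factor $v$ has expectation at most $\sqrt{2v\log N}$. One may take $v=1$ for a standard Gaussian, and $v=r^2/(4n)$ for a centered average of $n$ independent $[0,r]$-valued variables.
\end{enumerate}

\section{Factorization of the Euclidean distance}\label{sec:factor}
In this section and the next we make the following assumption, which is justified in Section~\ref{sec:upper}:
\begin{equation}\label{eq:norm}
\X\subset\R^{d}\text{ and }\Y\subset\R^{d_y}\text{ are finite, contain $0$, and have diameter at most }1.
\end{equation}
We need the classical fact that Euclidean distance has negative type~\cite{Sch}. It also underlies the half-space features of~\cite{LOW1} and the duality of~\cite{HFV}, but here the form of the features is irrelevant.

\begin{lemma}\label{lem:gram}
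There is a map $u$ from $\X$ to a Euclidean space such that, for all $x,x'\in\X$,
\[
\|x-x'\|=\|x\|+\|x'\|-\langle u(x),u(x')\rangle .
\]
\end{lemma}

The proof is recalled in Appendix~\ref{app:factor}. Taking $x=x'$ gives $\|u(x)\|^2=2\|x\|$. Hence the vectors $a(x)=(\|x\|,1,-u(x))$ and $b(x)=(1,\|x\|,u(x))$ have norm $1+\|x\|$, and we obtain the following.

\begin{corollary}\label{cor:factor}
For $x,x'\in\X$, we have $\|x-x'\|=\langle a(x),b(x')\rangle$ with $\|a(x)\|,\|b(x')\|\le2$.
\end{corollary}

We denote the corresponding maps on $\Y$ by $\tilde u,\tilde a,\tilde b$.

\section{Duality}\label{sec:duality}
For measures $\gamma,\pi$ on $\X\times\Y$, define the symmetric bilinear form
\[
J(\gamma,\pi)=\iint\|x-x'\|\,\|y-y'\|\,d\gamma(x',y')\,d\pi(x,y)=\int c_\gamma\,d\pi .
\]
For $\alpha\in\cP(\X)$, $\beta\in\cP(\Y)$ and $\gamma\in\cP(\X\times\Y)$, put
\[
M(\alpha,\beta)=\max_{\pi\in\Pi(\alpha,\beta)}J(\pi,\pi),\qquad
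T_\gamma(\alpha,\beta)=\max_{\pi\in\Pi(\alpha,\beta)}J(\gamma,\pi).
\]
With $Q(\alpha)=\iint\|x-x'\|^2\,d\alpha\,d\alpha$, and likewise for $\beta$, expanding the square gives
\begin{equation}\label{eq:expand}
D_2^2(\alpha,\beta)=Q(\alpha)+Q(\beta)-2M(\alpha,\beta).
\end{equation}
The first lemma is the tightness of the bilinear relaxation~\cite{Kon,SVP,DLV}. The second is the usual choice of convex potentials in \eqref{eq:LP}. Both are proved in Appendix~\ref{app:duality}.

\begin{lemma}\label{lem:bilinear}
If $\gamma\in\Pi(\alpha,\beta)$, then $T_\gamma(\alpha,\beta)\le M(\alpha,\beta)$.
\end{lemma}

\begin{lemma}\label{lem:dual}
Let $\gamma\in\cP(\X\times\Y)$ and $f^\gamma(y)=\max_{x\in\X}\{c_\gamma(x,y)-f(x)\}$. For all $\alpha\in\cP(\X)$ and $\beta\in\cP(\Y)$,
\[
T_\gamma(\alpha,\beta)=\min_{f\in\F}\Bigl\{\int f\,d\alpha+\int f^\gamma\,d\beta\Bigr\}.
\]
\end{lemma}

Together they give a deterministic stability estimate. Recall that $\Gamma_\mu$ consists of the $\gamma\in\cP(\X\times\Y)$ with first marginal $\mu$.

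\begin{proposition}[Stability]\label{prop:stability}
For all $\mu,\mu'\in\cP(\X)$ and $\nu,\nu'\in\cP(\Y)$,
\[
|M(\mu',\nu')-M(\mu,\nu)|\le2\sup_{f\in\F}\Bigl|\int f\,d(\mu'-\mu)\Bigr|+2\sup_{f\in\F,\ \gamma\in\Gamma_\mu}\Bigl|\int f^\gamma\,d(\nu'-\nu)\Bigr|.
\]
\end{proposition}

\begin{proof}
Let $P,P'$ be two pairs of marginals, and let $\varepsilon$ be the supremum of $|T_\gamma(P)-T_\gamma(P')|$ over $\gamma\in\Pi(P)\cup\Pi(P')$. Choose $\gamma\in\Pi(P)$ attaining $M(P)$, and then $\pi\in\Pi(P')$ attaining $T_\gamma(P')$. By the symmetry of $J$ and Lemma~\ref{lem:bilinear},
\[
M(P)\le T_\gamma(P)\le J(\gamma,\pi)+\varepsilon\le T_\pi(P)+\varepsilon\le T_\pi(P')+2\varepsilon\le M(P')+2\varepsilon .
\]
Exchanging $P$ and $P'$ gives $|M(P)-M(P')|\le2\varepsilon$. Apply this first to $(\mu',\nu')$ and $(\mu,\nu')$, where Lemma~\ref{lem:dual} bounds $\varepsilon$ by the first supremum. Then apply it to $(\mu,\nu')$ and $(\mu,\nu)$. All the couplings now lie in $\Gamma_\mu$, so Lemma~\ref{lem:dual} bounds $\varepsilon$ by the second supremum.
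\end{proof}

\begin{remark}[Why no recentering is needed]
For $\gamma\in\Pi(\mu,\nu)$, the cost that the variational formula of~\cite{LOW1} associates with $\gamma$ equals $-4c_\gamma$ plus a function of $x$ and a function of $y$. These two functions do not change the optimal plans, but they can destroy concavity. They never appear if the product in \eqref{eq:cost} is left unexpanded.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Proof of upper bound}\label{sec:upper}
By symmetry we may assume that $d=d_x$.

\subsubsection*{Step 1: Reduction to finite sets}
For $\delta>0$, choose Borel maps $\tau:\X\to\X$ and $\tau':\Y\to\Y$ with finite ranges that move each point by at most $\delta$.

\begin{lemma}\label{lem:round}
For all $\alpha\in\cP(\X)$ and $\beta\in\cP(\Y)$, $|D_2(\tau_\sharp\alpha,\tau'_\sharp\beta)-D_2(\alpha,\beta)|\le4\delta$.
\end{lemma}

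See Appendix~\ref{app:round}. The measures $\tau_\sharp\hmu$ and $\tau'_\sharp\hnu$ are empirical measures of $\tau_\sharp\mu$ and $\tau'_\sharp\nu$, and $D_2\le R$. Letting $\delta\to0$, we see that it suffices to prove \eqref{eq:upper} for finite sets. Since $D_2^2$ is translation invariant and homogeneous of degree two, we may assume \eqref{eq:norm} and take $R=1$.

\subsubsection*{Step 2: Splitting the error}
We have $Q(\alpha)=2\int\|x\|^2d\alpha-2\|\int x\,d\alpha\|^2$. The empirical means of $\|x\|^2$ and of $x$ have mean squared error at most $1/n$, so $\E|Q(\hmu)-Q(\mu)|\le6n^{-1/2}$. The same holds for $\nu$. By \eqref{eq:expand} and Proposition~\ref{prop:stability},
\begin{equation}\label{eq:split}
\E\bigl|D_2^2(\hmu,\hnu)-D_2^2(\mu,\nu)\bigr|\le12n^{-1/2}+4S_1+4S_2,
\end{equation}
with $S_1,S_2$ as in the introduction.

\subsubsection*{Step 3: Estimating $S_2$}
By Corollary~\ref{cor:factor},
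\[
c_\gamma(x,y)=\tfrac12\langle a(x),w_\gamma(y)\rangle,\qquad\text{where}\quad w_\gamma(y)=2\int\|y-y'\|\,b(x')\,d\gamma(x',y').
\]
Since $0\le c_\gamma\le1$ on $\X\times\Y$ and $\|a(x)\|\le2$, the definition of $f^\gamma$ gives
\begin{equation}\label{eq:lip}
|f^\gamma(y)|\le2,\qquad|f^\gamma(y)-g^{\pi}(y)|\le\|f-g\|_\infty+\|w_\gamma(y)-w_{\pi}(y)\|
\end{equation}
for $f,g\in\F$ and $\gamma,\pi\in\Gamma_\mu$. We match each of the last two terms with a Gaussian process.

\emph{Step 3.1: The potentials.} The first process is a sum of independent Gaussians attached to nets of $\F$, a standard device in chaining~\cite{LT}. It is constructed in Appendix~\ref{app:tree}.

\begin{lemma}\label{lem:tree}
There are a finite $n^{-2/(d\vee4)}$-net $\F_*\subset\F$ and a centered Gaussian process $(W_f)_{f\in\F_*}$ such that
\[
\|f-g\|_\infty^2\le8\,\E(W_f-W_g)^2\quad(f,g\in\F_*),\qquad \E\max_{f\in\F_*}W_f\lesssim\sqrt n\,\psi_d(n).
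\]
\end{lemma}

\emph{Step 3.2: The costs.} Fix $y_1,\dots,y_n\in\Y$. Let $G_1,\dots,G_n$ be independent standard Gaussian vectors in the space where $b$ takes values, independent of $W$, and set
\[
L_\gamma=\sum_{i=1}^n\langle G_i,w_\gamma(y_i)\rangle,\qquad \Xi(x')=\sum_{i=1}^n\langle G_i,b(x')\rangle\,\tilde a(y_i).
\]
We write $\|y_i-y'\|=\langle\tilde a(y_i),\tilde b(y')\rangle$ and use that each $\gamma\in\Gamma_\mu$ has first marginal $\mu$:
\[
L_\gamma=2\int\langle\Xi(x'),\tilde b(y')\rangle\,d\gamma(x',y')\le4\int\|\Xi(x')\|\,d\mu(x').
\]
The right side does not depend on $\gamma$, and $\E\|\Xi(x')\|^2=\|b(x')\|^2\sum_i\|\tilde a(y_i)\|^2\le16n$. Hence
\begin{equation}\label{eq:L}
\E\sup_{\gamma\in\Gamma_\mu}L_\gamma\le16\sqrt n .
\end{equation}

\emph{Step 3.3: Comparison.} On the compact set $\F_*\times\Gamma_\mu$, consider the continuous Gaussian processes
\[
U_{f,\gamma}=\sum_{i=1}^n\xi_if^\gamma(y_i),\qquad V_{f,\gamma}=4\sqrt n\,W_f+\sqrt2\,L_\gamma ,
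\]
with $\xi_i$ as in (F2). By \eqref{eq:lip} and Lemma~\ref{lem:tree},
\[
\E(U_{f,\gamma}-U_{g,\pi})^2\le2n\|f-g\|_\infty^2+2\sum_{i=1}^n\|w_\gamma(y_i)-w_\pi(y_i)\|^2\le\E(V_{f,\gamma}-V_{g,\pi})^2 .
\]
Thus (F3), Lemma~\ref{lem:tree} and \eqref{eq:L} give $\E\sup U\le\E\sup V\lesssim n\psi_d(n)$. For any fixed index $t$ we have $\sup|U|\le|U_t|+\sup(U-U_t)+\sup(U_t-U)$. As $U$ and $-U$ have the same law,
\[
\E\sup|U|\le2\sqrt n+2\,\E\sup U\lesssim n\psi_d(n),
\]
uniformly in $y_1,\dots,y_n$. Finally, by \eqref{eq:lip}, restricting $f$ to $\F_*$ changes $S_2$ by at most $2n^{-2/(d\vee4)}$. Applying (F2) and conditioning on the sample, we obtain $S_2\lesssim\psi_d(n)$.

\subsubsection*{Step 4: Estimating $S_1$ and concluding}
The functions $f\in\F$ themselves, viewed on $\X$, satisfy \eqref{eq:lip} with $w_\gamma=0$. Step~3.3 with $L_\gamma=0$ therefore gives $S_1\lesssim\psi_d(n)$. Inserting both estimates in \eqref{eq:split} proves \eqref{eq:upper}.\qed

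\subsection{Proof of lower bound}
Suppose first that $d\le4$. Take $\mu=\frac34\delta_0+\frac14\delta_e$ for a unit vector $e$, and $\nu=\delta_0$. Then $D_2^2(\mu,\nu)=\frac38$ and $D_2^2(\hmu,\hnu)=2\widehat p(1-\widehat p)$, where $\widehat p=\hmu(\{e\})$. By the central limit theorem and the delta method, $\sqrt n$ times the error converges in law to $N(0,\frac3{16})$. Fatou's lemma gives \eqref{eq:lower}.

Now let $d>4$. Let $\mu=\nu$ be uniform on $B^d$, which we embed isometrically in both balls. Then $D_2(\mu,\nu)=0$, so by Jensen's inequality it suffices to show that $\E D_2(\hmu,\hnu)\gtrsim n^{-1/d}$. As in~\cite{ZGMS}, the idea is that small distortion forces the samples to be close after an alignment. We rule this out by a volume argument like that of~\cite{Dud}.

\subsubsection*{Step 1: An affine alignment}
Let $\gamma$ be optimal for $D_2(\hmu,\hnu)$. Expanding the squares gives
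\begin{equation}\label{eq:align}
\int\bigl(\|x-x'\|^2-\|y-y'\|^2\bigr)\,x'\,d\gamma(x',y')=(\|x\|^2-\|y\|^2)\,\bar x-2\Sigma x+2Ay+t,
\end{equation}
where
\[
\bar x=\int x'\,d\hmu,\quad \Sigma=\int x'x'^{\top}d\hmu,\quad A=\int x'y'^{\top}d\gamma,\quad t=\int(\|x'\|^2-\|y'\|^2)\,x'\,d\gamma .
\]
We have $\|A\|,\|t\|\le1$. With $\sigma=1/(d+2)$, both $\bar x$ and $\Sigma-\sigma I$ are centered empirical means, and their expected norms are at most $n^{-1/2}$. Since distances in $B^d$ are at most $2$, the norm of the left side of \eqref{eq:align} has $\gamma$-integral at most $4D_2(\hmu,\hnu)$. Hence the affine map $\ell(y)=(2Ay+t)/(2\sigma)$ satisfies
\[
2\sigma\int\|x-\ell(y)\|\,d\gamma(x,y)\le4D_2(\hmu,\hnu)+\|\bar x\|+2\|\Sigma-\sigma I\| .
\]
Let $\mathcal L$ be the set of all maps of this form with $\|A\|,\|t\|\le1$. Put $r=(2n)^{-1/d}$ and $h_\ell(x)=r\wedge\min_j\|x-\ell(Y_j)\|$. As $h_\ell(x)\le\|x-\ell(y)\|$ on the support of $\gamma$,
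\begin{equation}\label{eq:align2}
2\sigma\,\E\inf_{\ell\in\mathcal L}\int h_\ell\,d\hmu\le4\,\E D_2(\hmu,\hnu)+3n^{-1/2}.
\end{equation}

\subsubsection*{Step 2: A volume bound}
Any $n$ balls of radius $r$ have $\mu$-measure at most $nr^d=\frac12$, so $\int h_\ell\,d\mu\ge r/2$ for every $\ell$. The set $\mathcal L$ is bounded in a space of dimension $d^2+d$. It therefore has a $1/n$-net, in the sup norm on $B^d$, of cardinality $N$ with $\log N\lesssim\log n$. Replacing $\ell$ by a nearest point of the net changes $h_\ell$ by at most $1/n$. Applying (F4) conditionally on $Y_1,\dots,Y_n$, we get
\[
\E\inf_{\ell\in\mathcal L}\int h_\ell\,d\hmu\ge\frac r2-\frac1n-r\sqrt{\frac{\log N}{2n}}\ge\frac r4
\]
for large $n$. Since $n^{-1/2}=o(r)$, \eqref{eq:align2} gives $\E D_2(\hmu,\hnu)\ge\sigma r/16$ for large $n$. This proves \eqref{eq:lower}.\qed

\appendix
\section{Proofs for Section~\ref{sec:factor}}\label{app:factor}
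\subsection{Proof of Lemma~\ref{lem:gram}}
For $s\in\R$, let $I_s$ be the interval between $0$ and $s$. The kernel $|s|+|t|-|s-t|=2\int\mathbf 1_{I_s}\mathbf 1_{I_t}$ is positive semidefinite. Substitute $s=\langle G,x\rangle$ and $t=\langle G,x'\rangle$ for a standard Gaussian vector $G$, and take expectations. Since $\E|\langle G,x\rangle|=\sqrt{2/\pi}\,\|x\|$, the matrix $(\|x\|+\|x'\|-\|x-x'\|)_{x,x'\in\X}$ is positive semidefinite, and hence a Gram matrix.\qed

\section{Proofs for Section~\ref{sec:duality}}\label{app:duality}
\subsection{Proof of Lemma~\ref{lem:bilinear}}
Let $\pi\in\Pi(\alpha,\beta)$ and $\eta=\gamma-\pi$. Multiply out $\|x-x'\|\,\|y-y'\|$ using Lemma~\ref{lem:gram} in each factor. Every term except the product of the two inner products omits one of $x,y,x',y'$. Such a term integrates to zero against $\eta\otimes\eta$, because both marginals of $\eta$ vanish. Thus
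\[
J(\eta,\eta)=\Bigl\|\int u(x)\tilde u(y)^\top d\eta(x,y)\Bigr\|^2\ge0,
\]
and so $2J(\gamma,\pi)\le J(\gamma,\gamma)+J(\pi,\pi)\le2M(\alpha,\beta)$.\qed

\subsection{Proof of Lemma~\ref{lem:dual}}
Each pair $(f,f^\gamma)$ is admissible in \eqref{eq:LP} for the cost $c_\gamma$. Conversely, let $(\varphi,\chi)$ be an optimal pair, and set
\[
f(x)=\max_{y\in\Y}\{c_\gamma(x,y)-\chi(y)\},\qquad x\in B^d,
\]
with $c_\gamma$ given on $B^d\times\Y$ by \eqref{eq:cost}. Since $0\le\|y-y'\|\le1$, each $c_\gamma(\cdot,y)$ is convex and $1$-Lipschitz, and so is $f$. Moreover $f\le\varphi$ on $\X$ and $f^\gamma\le\chi$ on $\Y$, so $(f,f^\gamma)$ is optimal. Subtracting $f(0)$ from $f$ adds it to $f^\gamma$, so we may take $f\in\F$.\qed

\section{Proofs for Section~\ref{sec:proof}}
\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}
Pushing forward by $(\tau,\tau')$ maps $\Pi(\alpha,\beta)$ onto $\Pi(\tau_\sharp\alpha,\tau'_\sharp\beta)$. Indeed, a preimage of a coupling is obtained by spreading its mass at $(p,q)$ according to $\alpha(\,\cdot\mid\tau=p)\otimes\beta(\,\cdot\mid\tau'=q)$. Applying $\tau$ and $\tau'$ changes $\|x-x'\|-\|y-y'\|$ by at most $4\delta$, and Minkowski's inequality finishes the proof.\qed

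\subsection{Proof of Lemma~\ref{lem:tree}}\label{app:tree}
Let $m=\lceil\frac2{d\vee4}\log_2n\rceil$ and $\F_0=\{0\}$. For $1\le j\le m$, let $\F_j$ be a $2^{-j}$-net from (F1), and take $\F_*=\F_m$. Let $p_j(f)$ be a nearest point to $f$ in $\F_j$, so that $\|f-p_j(f)\|_\infty\le2^{-j}$ for $0\le j\le m$. With independent standard Gaussians $\zeta_{j,h}$, $h\in\F_j$, define
\[
W_f=\sum_{j=1}^m2^{-j}\zeta_{j,p_j(f)} .
\]
If $f\ne g$ lie in $\F_m$, there is a first level $j\in\{1,\dots,m\}$ with $p_j(f)\ne p_j(g)$. Agreement at level $j-1$ gives $\|f-g\|_\infty\le4\cdot2^{-j}$, and disagreement at level $j$ gives $\E(W_f-W_g)^2\ge2\cdot4^{-j}$. This is the first claim. By (F4) and (F1),
\[
\E\max_fW_f\le\sum_{j=1}^m2^{-j}\sqrt{2\log|\F_j|}\lesssim\sum_{j=1}^m2^{j(d/4-1)} .
\]
The last sum is $\lesssim1$ for $d<4$, $\lesssim\log n$ for $d=4$, and $\lesssim n^{1/2-2/d}$ for $d>4$. In each case it is $\lesssim\sqrt n\,\psi_d(n)$.\qed

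\end{document}
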